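\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\Sspace}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\uuu}{\mathbf{u}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ourparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Weighted Poisson--Delaunay Mosaics by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Edelsbrunner and Nikitenko found the expected numbers of intervals and
  simplices, up to a given radius, in the mosaic dual to a $k$-dimensional
  slice of a Poisson--Voronoi tessellation of $\Rspace^n$.
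  We give a short and self-contained proof of their theorem.
  The formulas follow in all dimensions from translation and scaling alone.
  The explicit constants for $k\le 2$ follow from a block triangular
  Jacobian, sign changes, and the fact that $k+1$ points on the $n$-sphere
  determine one small cap centered on a given great $k$-sphere.
  All these constants turn out to be simple combinations of three products
  of Gamma values.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $1\le k\le n$, regard $\Rspace^k$ as a coordinate subspace of
$\Rspace^n$, and write $x'$ for the orthogonal projection of
$x\in\Rspace^n$ to $\Rspace^k$.
The Voronoi tessellation of a locally finite set $X\subseteq\Rspace^n$
cuts $\Rspace^k$ into convex pieces. They form the
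\emph{weighted Voronoi tessellation} of the points $x'$ with weights
$-\norm{x-x'}^2$.
Its dual is best described with spheres.
An $(n-1)$-sphere, possibly of radius zero, is \emph{anchored} if its
center belongs to $\Rspace^k$, and \emph{empty} if no point of $X$ lies
strictly inside it.
The Voronoi domains of the points in a non-empty set $Q\subseteq X$ meet
in $\Rspace^k$ iff $Q$ lies on an empty anchored sphere.
These sets $Q$, which we identify with their projections, are the
simplices of the \emph{weighted Delaunay mosaic}.

The centers of the empty anchored spheres through a simplex $Q$ form a
closed convex set, so exactly one of these spheres is smallest.
We call it the \emph{Delaunay sphere} of $Q$, and we refer to its center
and radius as the \emph{center} and \emph{radius} of $Q$.
For generic $X$, the simplices with a common Delaunay sphere form an
\emph{interval} $[L,U]=\{Q\mid L\subseteq Q\subseteq U\}$, whose
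\emph{type} is $(\dim L,\dim U)$; see Lemma~\ref{lem:intervals}.
Given a Borel set $\Omega\subseteq\Rspace^k$ of measure $\norm{\Omega}$,
let $c_{\ell,m}(r_0)$ count the intervals of type $(\ell,m)$, and let
$d_j(r_0)$ count the $j$-simplices, in both cases with center in $\Omega$
and radius at most $r_0$.

We write $\nu_d$ for the volume of the unit ball in $\Rspace^d$,
$\sigma_d=d\nu_d$ for the area of its boundary, $\Sspace^{d-1}$, and
$\gamma(q;t_0)=\int_0^{t_0}t^{q-1}e^{-t}\diff t$.
With $q_m=m+1-\frac kn$ and $N=nq_k=(n-1)(k+1)+1$, we set
\begin{align*}
  A&=\frac{\Gamma(2-\frac kn)\,\nu_{n-k}}{\nu_n^{1-k/n}}, &
  B&=\frac{\pi\,\Gamma(3-\frac2n)\,\nu_{n-1}^2}{4\,\nu_n^{2-2/n}}, &
  D&=\frac{2\,\Gamma(q_k)}{(k+1)!\,n\,\nu_n^{q_k}}\cdot
     \frac{\sigma_{n+1}^{k+1}\,\sigma_N}{\sigma_{k+1}\,\sigma_{N+1}} .
\end{align*}
The following is the main result of Edelsbrunner and Nikitenko
\cite[Theorem~1]{EN20}, with the constants written out.

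\begin{theorem}[Main Result]
  \label{thm:main}
  Let $X$ be a stationary Poisson point process in $\Rspace^n$ with density
  $\rho>0$. For $0\le\ell\le m\le k$, there are finite constants
  $C_{\ell,m}=C_{\ell,m}^{k,n}$ such that all Borel sets
  $\Omega\subseteq\Rspace^k$, all $0\le r_0\le\infty$, and all
  $0\le j\le k$ satisfy
  \begin{align}
    \EE[c_{\ell,m}(r_0)]
      &= C_{\ell,m}\cdot\frac{\gamma(q_m;\rho\nu_nr_0^n)}{\Gamma(q_m)}
         \cdot\rho^{k/n}\norm{\Omega},
    \label{eqn:intervals}\\
    \EE[d_j(r_0)]
      &= \left[\sum_{m=j}^k\frac{\gamma(q_m;\rho\nu_nr_0^n)}{\Gamma(q_m)}
         \sum_{\ell=0}^j\binom{m-\ell}{m-j}C_{\ell,m}\right]
         \cdot\rho^{k/n}\norm{\Omega}.
    \label{eqn:simplices}
  \end{align}
  For every $k$, we have $C_{0,0}=A$ and $\sum_\ell C_{\ell,k}=D$.
  For $k\le2$, the complete list of constants is
  \[
    \begin{array}{c||c|cc|ccc}
          & C_{0,0} & C_{0,1} & C_{1,1} & C_{0,2} & C_{1,2} & C_{2,2}\\
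      \hline\hline
      k=1 & A & D-A & A   &       &     &   \\
      k=2 & A & B-A & B+A & D/2-B & D/2 & B
    \end{array}
  \]
\end{theorem}

The unweighted case, $k=n$, is included. There $q_0=0$, and the ratio
$\gamma(0;\cdot)/\Gamma(0)$ is to be read as $1$.

\ourparagraph{Prior work.}
The proof in \cite{EN20} extends the analysis of the unweighted mosaic in
\cite{ENR17}. It derives \eqref{eqn:intervals} from an anchored
Blaschke--Petkantschin formula, which combines a long determinant
calculation with the classical formula on the Grassmannian; see also
\cite{Nik19}. To get the constants, it adds M{\o}ller's formula for the
volumes of Voronoi skeleta \cite{Mol89}, the Crofton formula, two relations
of Euler type, and integrals evaluated by computer algebra, one of them in
terms of a hypergeometric function ${}_3F_2$.
More recently, Gusakova, Kabluchko and Th\"ale \cite{GKT23} identified the
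slice as a $\beta$-Voronoi tessellation. This gives access to its face
intensities but, to our knowledge, not to the intervals.

Our proof of \eqref{eqn:intervals} and \eqref{eqn:simplices} computes no
Jacobian other than that of a dilation. For the constants, one short
Jacobian calculation replaces the tools just listed.
Beyond calculus and basic measure theory, we quote only the Slivnyak--Mecke
formula.

The individual ideas have precedents.
The description of intervals by barycentric coordinates is due to Bauer and
Edelsbrunner \cite{BaEd17}, and \cite{EN20} carries it over to anchored
spheres without a separate proof.
That scaling produces Gamma distributions is the principle behind Miles'
complementary theorem \cite{Mil70} and its extensions
\cite{MoZu96,BaLa09}; \cite{ENR17} mentions this connection for
top-dimensional simplices.
The Euclidean half of Lemma~\ref{lem:jacobian} is the top-dimensional
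formula of \cite{EN20}, for which we give a shorter proof. Relatives in
curved spaces appear in \cite{Mil71,EN18,CCE18,DATh26}.
Finding the mean volume of a random simplex by integrating a constant in one
higher dimension goes back to Kingman \cite{Kin69} and Miles \cite{Mil71}.
Reflecting points through the origin is Wendel's method \cite{Wen62}, which
is also used in \cite{ENR17}.

\ourparagraph{Outline.}
Section~\ref{sec:2} describes the intervals.
Section~\ref{sec:3} proves \eqref{eqn:intervals} and \eqref{eqn:simplices}.
Section~\ref{sec:4} counts the top-dimensional simplices.
Section~\ref{sec:5} computes the remaining constants.
Section~\ref{sec:6} closes with two remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intervals}
\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\xxx=(x_0,\ldots,x_m)$ be a sequence of $m+1\le k+1$ points in
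$\Rspace^n$ whose projections are affinely independent, which excludes only
a null set of sequences.
The linear equations
$2\scal{a}{x_i'-x_0'}=\norm{x_i}^2-\norm{x_0}^2$, for $1\le i\le m$, have
exactly one solution in $\aff\xxx'$.
In other words, there is a unique sphere $S(\xxx)$ through the $x_i$ whose
center has the form
\[
  a=\sum\nolimits_i\lambda_ix_i'
  \qquad\text{with}\qquad \sum\nolimits_i\lambda_i=1 .
\]
We call the center and radius of $S(\xxx)$ the \emph{anchor} and
\emph{radius} of $\xxx$, and we say $\xxx$ has \emph{type} $(\ell,m)$ if
exactly $\ell+1$ of the $\lambda_i$ are positive.
None of this depends on the order of the points.
For $m=k$, $S(\xxx)$ is the only anchored sphere through $\xxx$.

Call $X$ \emph{generic} if every non-empty $U\subseteq X$ of at most $k+1$
points has affinely independent projections and satisfies $X\cap S(U)=U$.
In particular, no anchored sphere then passes through $k+2$ points of $X$.
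The violating sequences form null sets, so a Poisson point process is
generic with probability $1$, by \eqref{eqn:mecke} below.

\begin{lemma}[Intervals]
  \label{lem:intervals}
  Let $X$ be generic. The Delaunay spheres are precisely the empty spheres
  $S(U)$ with $U=\{x_0,\ldots,x_m\}\subseteq X$ and $m\le k$.
  The simplices with Delaunay sphere $S(U)$ are those in $[L,U]$, in which
  $L=\{x_i\mid\lambda_i>0\}$.
\end{lemma}

\begin{proof}
  Suppose $S(U)$ is empty, with center $a$ and radius $r$, and let
  $L\subseteq Q\subseteq U$.
  Take any empty anchored sphere through $Q$, with center $b$ and radius
  $s$. Then $\norm{x_i-b}^2-s^2\ge0$, with equality whenever $\lambda_i>0$.
  Using $\norm{x_i-b}^2=r^2+2\scal{x_i'-a}{a-b}+\norm{a-b}^2$, we get
  \[
    0\ \ge\ \sum\nolimits_i\lambda_i\left(\norm{x_i-b}^2-s^2\right)
      \ =\ r^2+\norm{a-b}^2-s^2 .
  \]
  Hence $s\ge r$, so $S(U)$ is the Delaunay sphere of $Q$.

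  Conversely, let $S$ be the Delaunay sphere of a simplex $Q$, with center
  $a$ and radius $r$, and put $U=X\cap S$, which has at most $k+1$ points.
  Let $g(y)=g(a)+\scal{v}{y-a}$ be an affine function on $\Rspace^k$ that
  vanishes on $Q'$ and is non-negative on $U'$. The equation
  \[
    \norm{x-a}^2-r^2+2\varepsilon g(x')=0
  \]
  defines an anchored sphere through $Q$, with center $a-\varepsilon v$ and
  squared radius $r^2-2\varepsilon g(a)+\varepsilon^2\norm{v}^2$.
  Since $X$ is locally finite, this sphere is empty for small
  $\varepsilon>0$, so the minimality of $S$ gives $g(a)\le0$.
  Applied to $\pm g$, for all $g$ that vanish on $U'$, this shows
  $a\in\aff U'$, that is, $S=S(U)$.
  For $x_i\in U\setminus Q$, we choose $g$ equal to $1$ at $x_i'$ and to $0$
  on the rest of $U'$, and get $\lambda_i=g(a)\le0$.
  Thus $L\subseteq Q\subseteq U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
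\section{Expected Numbers by Scaling}
\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a type $(\ell,m)$ and write $q=q_m$.
Let $T(\Omega,s)\subseteq(\Rspace^n)^{m+1}$ be the set of sequences of this
type with anchor in $\Omega$ and radius at most $s$.

\begin{lemma}[Scaling]
  \label{lem:scaling}
  There is a finite constant $V_{\ell,m}$ such that $T(\Omega,s)$ has
  Lebesgue measure $V_{\ell,m}\norm{\Omega}s^{nq}$, for every Borel set
  $\Omega\subseteq\Rspace^k$ and every $0<s<\infty$.
\end{lemma}

\begin{proof}
  As a function of $\Omega$, the measure of $T(\Omega,1)$ is a translation
  invariant Borel measure on $\Rspace^k$. It is finite on bounded sets
  because every $x_i$ is within distance $1$ of the anchor.
  It therefore equals $V_{\ell,m}\norm{\Omega}$ for a finite constant.
  Dilations preserve the type, so $T(\Omega,s)=s\cdot T(\Omega/s,1)$, which
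  has measure
  $s^{n(m+1)}\cdot V_{\ell,m}\,s^{-k}\norm{\Omega}
   =V_{\ell,m}\norm{\Omega}s^{nq}$.
\end{proof}

\ourparagraph{Counting intervals and simplices.}
The Slivnyak--Mecke formula \cite[Corollary~3.2.3]{ScWe08} states that
every measurable $f\ge0$ satisfies
\begin{equation}
  \EE\Big[\sum\nolimits_{\xxx}f(\xxx,X)\Big]
    =\rho^{m+1}\int_{(\Rspace^n)^{m+1}}\EE[f(\xxx,X\cup\xxx)]\diff\xxx ,
  \label{eqn:mecke}
\end{equation}
in which the sum is over the sequences of $m+1$ distinct points of $X$.
By Lemma~\ref{lem:intervals}, $(m+1)!\,c_{\ell,m}(r_0)$ is the number of
such sequences in $T(\Omega,r_0)$ for which $S(\xxx)$ is empty.
A sphere of radius $r$ is empty with probability $e^{-\rho\nu_nr^n}$, and
adding points on the sphere does not affect this.
For $q>0$, Lemma~\ref{lem:scaling} and the substitution $t=\rho\nu_nr^n$
thus give
\[
  \EE[c_{\ell,m}(r_0)]
   =\frac{\rho^{m+1}V_{\ell,m}\norm{\Omega}}{(m+1)!}
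    \int_0^{r_0}e^{-\rho\nu_nr^n}\diff(r^{nq})
   =\frac{\rho^{k/n}V_{\ell,m}\norm{\Omega}}{(m+1)!\,\nu_n^q}
    \cdot q\,\gamma(q;\rho\nu_nr_0^n).
\]
This is \eqref{eqn:intervals}, with
\begin{equation}
  C_{\ell,m}=\frac{\Gamma(q+1)}{(m+1)!\,\nu_n^{q}}\,V_{\ell,m}.
  \label{eqn:CV}
\end{equation}
If $q=0$, then $k=n$ and $m=0$. We are then counting the points of $X$ in
$\Omega$, and both equations hold with $C_{0,0}=V_{0,0}=1$.

An interval of type $(\ell,m)$ contains $\binom{m-\ell}{m-j}$ simplices of
dimension $j$ if $\ell\le j\le m$, and none otherwise. They all have its
center and radius, so \eqref{eqn:simplices} follows by summation.

\ourparagraph{Critical vertices.}
A single point $x$ has anchor $x'$ and radius $\norm{x-x'}$.
Hence $V_{0,0}=\nu_{n-k}$, and \eqref{eqn:CV} gives $C_{0,0}=A$.
For $m\ge1$, it is convenient to set $I_{\ell,m}=nq_mV_{\ell,m}$, so that
\begin{equation}
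  C_{\ell,m}=\frac{\Gamma(q_m)}{(m+1)!\,n\,\nu_n^{q_m}}\,I_{\ell,m}.
  \label{eqn:CI}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Top-dimensional Simplices}
\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We describe $k+1$ points by a center $a$, a radius $r$, and directions
$\uuu=(u_0,\ldots,u_k)\in(\Sspace^{n-1})^{k+1}$, both in $\Rspace^n$ and on
$\Sspace^n$. The same angular factor appears in both spaces, and on the
sphere we know the total mass. This factor, $\Delta(\uuu)$, is the absolute
determinant of the matrix with rows $(1,u_i')$, for $0\le i\le k$.

On the sphere, $a$ ranges over $\Sspace^k=\Sspace^n\cap\Rspace^{k+1}$, and
the $u_i$ are unit vectors in $a^\perp$.
After discarding one point of $\Sspace^k$, we can choose orthonormal bases
of $a^\perp$ that vary smoothly with $a$ and whose first $k$ vectors are
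tangent to $\Sspace^k$. They identify $a^\perp$ with $\Rspace^n$ and the
tangent space of $\Sspace^k$ with $\Rspace^k$.

\begin{lemma}[Jacobian]
  \label{lem:jacobian}
  Each of the following substitutions produces almost every sequence $\xxx$
  of $k+1$ points exactly once and has the stated Jacobian.
  \begin{enumerate}
    \item[\rm(i)] In $\Rspace^n$: $x_i=a+ru_i$, with $a\in\Rspace^k$ and
      $r>0$, has Jacobian $r^{N-1}\Delta(\uuu)$.
    \item[\rm(ii)] On $\Sspace^n$: $x_i=a\cos r+u_i\sin r$, with
      $a\in\Sspace^k$ and $0<r<\frac\pi2$, has Jacobian
      $(\sin r)^{N-1}\Delta(\uuu)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (i), $a$ and $r$ are the anchor and radius of $\xxx$.
  In (ii), we need $\scal{x_i}{v}=1$ for all $i$, in which
  $v=a/\cos r\in\Rspace^{k+1}$. For almost every $\xxx$, this linear system
  has a unique solution, and $\norm{v}>1$ because $x_0\ne x_1$.
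  The solution determines $a$, $r$, and $\uuu$.

  Split $\mathrm{d}x_i$ into its components normal and tangential to the
  sphere with center $a$ and radius $r$. The unit normal is
  $\xi_i=\partial x_i/\partial r$, and in both cases
  \[
    \scal{\xi_i}{\mathrm{d}x_i}=\mathrm{d}r+\scal{u_i'}{\mathrm{d}a}.
  \]
  In (i), this holds because $\xi_i=u_i$ is orthogonal to $\mathrm{d}u_i$.
  In (ii), we have $\xi_i=u_i\cos r-a\sin r$, so the left-hand side is
  $\mathrm{d}r+\cos^2r\,\scal{u_i}{\mathrm{d}a}
   -\sin^2r\,\scal{a}{\mathrm{d}u_i}$,
  and $\scal{a}{\mathrm{d}u_i}=-\scal{u_i}{\mathrm{d}a}$ follows from
  $\scal{a}{u_i}=0$.
  The $k+1$ normal components thus involve only $\mathrm{d}r$ and
  $\mathrm{d}a$, and the Jacobian matrix is block triangular.
  The normal block has absolute determinant $\Delta(\uuu)$.
  Varying $u_i$ moves only $x_i$, and it stretches each of the $n-1$
  tangential directions by $r$ in (i) and by $\sin r$ in (ii).
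  There are $(n-1)(k+1)=N-1$ such factors.
\end{proof}

\ourparagraph{The total number.}
The type of $\xxx=a+r\uuu$ is read off the barycentric coordinates
$\lambda_i$ of the origin with respect to $\uuu'$, so we may call it the
type of $\uuu$. Integrating (i) over $a\in[0,1]^k$ and $r\le1$ gives
\begin{equation}
  I_{\ell,k}=NV_{\ell,k}
    =\int_{\uuu\text{ of type }(\ell,k)}\Delta(\uuu)\diff\uuu .
  \label{eqn:top}
\end{equation}
Integrating the constant $1$ with the help of (ii), we therefore get
\[
  \sigma_{n+1}^{k+1}
   =\sigma_{k+1}\int_0^{\pi/2}(\sin r)^{N-1}\diff r\int\Delta(\uuu)\diff\uuu
   =\sigma_{k+1}\cdot\frac{\sigma_{N+1}}{2\sigma_N}\cdot
    \sum\nolimits_\ell I_{\ell,k},
\]
in which we use that a hemisphere of $\Sspace^N$ has area
$\sigma_N\int_0^{\pi/2}(\sin r)^{N-1}\diff r$.
By \eqref{eqn:CI}, this says $\sum_\ell C_{\ell,k}=D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
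\section{Computations}
\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to separate the types for $k\le2$.
We use that each reflection $u_i\mapsto-u_i$ preserves the measure, that
$\sigma_n=n\nu_n=2\pi\nu_{n-2}$, and that every $v\in\Rspace^d$ satisfies
\begin{equation}
  \int_{\Sspace^{d-1}}|\scal{u}{v}|\diff u=2\nu_{d-1}\norm{v},
  \qquad
  \int_{\Sspace^{d-1}}\scal{u}{v}^2\diff u=\nu_d\norm{v}^2 .
  \label{eqn:moments}
\end{equation}
The first equation follows by projecting two hemispheres to $v^\perp$, and
the second by summing over an orthonormal basis.

\ourparagraph{Edges on the line.}
For $k=1$, the type is $(1,1)$ if the real numbers $u_0'$ and $u_1'$ have
opposite signs, and it is $(0,1)$ if they have equal signs.
In the former case, $\Delta(\uuu)=|u_0'|+|u_1'|$, so
\[
  I_{1,1}=\tfrac12\int\left(|u_0'|+|u_1'|\right)\diff\uuu
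         =2\sigma_n\nu_{n-1}.
\]
By \eqref{eqn:CI}, we have $C_{1,1}=A$, and therefore $C_{0,1}=D-A$.

\ourparagraph{Edges in the plane.}
Let $k=2$ and $m=1$. Let $e=(\cos\varphi,\sin\varphi)$, with
$0\le\varphi<\pi$, be the direction of the line through $x_0'$ and $x_1'$,
and write $x_i'=he^\perp+t_ie$, in which
$e^\perp=(-\sin\varphi,\cos\varphi)$.
Polar coordinates for $x_1'-x_0'$ give
$\mathrm{d}x_0'\diff x_1'
 =|t_1-t_0|\diff\varphi\diff h\diff t_0\diff t_1$.
For fixed $\varphi$ and $h$, the two points vary in the hyperplane of
$\Rspace^n$ that projects to the line, and their anchor,
$a=he^\perp+te$, lies on the line.
We can thus apply Lemma~\ref{lem:jacobian}(i) with $(1,n-1)$ in place of
$(k,n)$. Since $|t_1-t_0|=r|u_1'-u_0'|$ and
$\mathrm{d}h\diff t=\mathrm{d}a$, we obtain
\[
  \mathrm{d}\xxx=r^{2n-3}(u_1'-u_0')^2\diff\varphi\diff a\diff r\diff\uuu ,
\]
with $\uuu\in(\Sspace^{n-2})^2$ and $u_i'=\scal{u_i}{e}$.
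As before, opposite signs mean type $(1,1)$ and equal signs mean type
$(0,1)$. Noting that $nq_1=2n-2$, we see that $I_{1,1}$ and $I_{0,1}$ are
the two numbers
\[
  \frac\pi2\int\left(|u_0'|\pm|u_1'|\right)^2\diff\uuu
   =\pi(n-1)\nu_{n-1}^2\pm4\pi\nu_{n-2}^2 .
\]
The factor in \eqref{eqn:CI} turns the first term into $B$ and the second
into $A$. Hence $C_{1,1}=B+A$ and $C_{0,1}=B-A$.

\ourparagraph{Triangles in the plane.}
For $k=m=2$, set $\delta_0=\det(u_1',u_2')$, $\delta_1=\det(u_2',u_0')$,
$\delta_2=\det(u_0',u_1')$, and $\delta=\delta_0+\delta_1+\delta_2$.
Almost everywhere these four numbers are non-zero, and we have
$\Delta(\uuu)=|\delta|$ and $\lambda_i=\delta_i/\delta$.
Write $s_i=\sgn\delta_i$.
Reflecting $u_i$ preserves $\delta_i$ and negates the other two
determinants, which implies
\begin{equation}
  \int s_is_j|\delta_p|\diff\uuu=0
  \qquad\text{for all $i\ne j$ and all $p$.}
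  \label{eqn:odd}
\end{equation}
We use this twice.
First, $\sgn(\lambda_0\lambda_1\lambda_2)$ is $-1$ for type $(1,2)$ and
$+1$ for the other two types. By \eqref{eqn:top},
\[
  I_{0,2}-I_{1,2}+I_{2,2}
   =\int s_0s_1s_2\,\delta\diff\uuu
   =\int\left(s_1s_2|\delta_0|+s_0s_2|\delta_1|+s_0s_1|\delta_2|\right)
    \diff\uuu=0 .
\]
The three constants add up to $D$, so $C_{1,2}=C_{0,2}+C_{2,2}=D/2$.
Second, the type is $(2,2)$ iff $s_0=s_1=s_2$, so
\[
  I_{2,2}
   =\int\frac{1+s_0s_1+s_0s_2+s_1s_2}{4}
    \left(|\delta_0|+|\delta_1|+|\delta_2|\right)\diff\uuu
   =\frac34\int|\delta_0|\diff\uuu .
\]
By \eqref{eqn:moments}, integrating $|\delta_0|$ over $u_2$ gives
$2\nu_{n-1}\norm{u_1'}$.
Integrating
$\norm{u_1'}=\frac12\int_0^\pi|\scal{u_1}{e}|\diff\varphi$ over $u_1$ gives
$\pi\nu_{n-1}$, and $u_0$ contributes the factor $\sigma_n$.
Thus $I_{2,2}=\frac{3\pi}{2}\sigma_n\nu_{n-1}^2$, which by \eqref{eqn:CI}
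means $C_{2,2}=B$, and therefore $C_{0,2}=D/2-B$.
This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
As a check, $k=2$ and $n=3$ give $A\approx1.108$, $B\approx1.367$, and
$D\approx2.916$. In the order of Theorem~\ref{thm:main}, the six constants
round to $1.11$, $0.26$, $2.47$, $0.09$, $1.46$, $1.37$, in agreement with
\cite[Table~2]{EN20}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Gamma distribution of the radius reflects the symmetries of the
problem, and geometry enters only through the volumes $V_{\ell,m}$.
We end with two remarks.
\begin{itemize}
  \item The hypergeometric expression for $C_{0,1}^{2,n}$ in \cite{EN20}
    reduces to $B-A$. Likewise, the equality $C_{1,2}^{2,n}=D/2$, which can
    be observed numerically in Table~2 of that paper, is explained by the
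    cancellation \eqref{eqn:odd}.
  \item For $k\ge3$, equation \eqref{eqn:CV} expresses every constant as a
    volume, but, like \cite{EN20}, we do not evaluate them all.
    Can further integrations over $\Sspace^n$ separate the types, in the
    way the one in Section~\ref{sec:4} gives their sum?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{BaEd17} U.~Bauer and H.~Edelsbrunner.
  The Morse theory of \v{C}ech and Delaunay complexes.
  \emph{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.

\bibitem{BaLa09} V.~Baumstark and G.~Last.
  Gamma distributions for stationary Poisson flat processes.
  \emph{Adv. Appl. Probab.} 41 (2009), 911--939.

\bibitem{CCE18} P.~Calka, A.~Chapron and N.~Enriquez.
  Mean asymptotics for a Poisson--Voronoi cell on a Riemannian manifold.
  arXiv:1807.09043, 2018.

\bibitem{DATh26} M.~D'Achille and C.~Th\"ale.
  Face volume densities of positive-intensity and ideal Poisson--Voronoi
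  tessellations in hyperbolic spaces. arXiv:2606.26049, 2026.

\bibitem{EN18} H.~Edelsbrunner and A.~Nikitenko.
  Random inscribed polytopes have similar radius functions as
  Poisson--Delaunay mosaics.
  \emph{Ann. Appl. Probab.} 28 (2018), 3215--3238.

\bibitem{EN20} H.~Edelsbrunner and A.~Nikitenko.
  Weighted Poisson--Delaunay mosaics.
  \emph{Theory Probab. Appl.} 64 (2020), 595--614; arXiv:1705.08735.

\bibitem{ENR17} H.~Edelsbrunner, A.~Nikitenko and M.~Reitzner.
  Expected sizes of Poisson--Delaunay mosaics and their discrete Morse
  functions. \emph{Adv. Appl. Probab.} 49 (2017), 745--767.

\bibitem{GKT23} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale.
  Sectional Voronoi tessellations: characterization and high-dimensional
  limits. arXiv:2301.03297, 2023.

\bibitem{Kin69} J.~F.~C.~Kingman.
  Random secants of a convex body.
  \emph{J. Appl. Probab.} 6 (1969), 660--672.

\bibitem{Mil70} R.~E.~Miles.
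  On the homogeneous planar Poisson point process.
  \emph{Math. Biosci.} 6 (1970), 85--127.

\bibitem{Mil71} R.~E.~Miles.
  Isotropic random simplices.
  \emph{Adv. Appl. Probab.} 3 (1971), 353--382.

\bibitem{Mol89} J.~M{\o}ller.
  Random tessellations in $\Rspace^d$.
  \emph{Adv. Appl. Probab.} 21 (1989), 37--73.

\bibitem{MoZu96} J.~M{\o}ller and S.~Zuyev.
  Gamma-type results and other related properties of Poisson processes.
  \emph{Adv. Appl. Probab.} 28 (1996), 662--673.

\bibitem{Nik19} A.~Nikitenko.
  Integrating by spheres: summary of Blaschke--Petkantschin formulas.
  arXiv:1904.10750, 2019.

\bibitem{ScWe08} R.~Schneider and W.~Weil.
  \emph{Stochastic and Integral Geometry}. Springer, Berlin, 2008.

\bibitem{Wen62} J.~G.~Wendel.
  A problem in geometric probability.
  \emph{Math. Scand.} 11 (1962), 109--111.

\end{thebibliography}

\end{document}
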